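\documentclass[10pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{thm}{section}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}

\title[Prescribed MIF growth]{Groups with prescribed MIF growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The MIF growth of a finitely generated mixed identity free (MIF) group measures the length of the shortest non-solutions to equations with constants. Bradford showed that it is at least logarithmic, and Lodha showed that it can be arbitrarily fast. We prove that, up to the usual equivalence, every nondecreasing function that is at least logarithmic is the MIF growth of a $2$-generated group, which can be chosen to be either highly transitive or elementary amenable. We also determine exactly which functions occur for finitely presented groups. In particular, there are finitely presented MIF groups that are not selfless. Using the recently announced solution of the Boone--Higman conjecture, we obtain finitely presented simple MIF groups whose MIF growth exceeds any given computable function.
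\end{abstract}

\maketitle

\section{Introduction.}

The study of identities with constants goes back to Anashin \cite{An}. A \emph{mixed identity} of a group $G$ is a nontrivial element $w(x)$ of the free product $G\star\langle x\rangle$ such that $w(g)=1$ for all $g\in G$, and $G$ is \emph{mixed identity free} (MIF) if it has none. Hull and Osin \cite{HO} showed that every acylindrically hyperbolic group without nontrivial finite normal subgroups is MIF. They also related the property to \emph{high transitivity}, the existence of a faithful action on an infinite set that is $n$-transitive for all $n$. Finitely generated amenable MIF groups were constructed by Jacobson \cite{Ja}, and highly transitive amenable ones by Hyde and Lodha \cite{HL}.

Bradford \cite{Br} introduced a quantitative version. Let $G$ be a MIF group with a finite generating set $S$. We write $|\cdot|$ for word length with respect to $S$ in $G$, and with respect to $S\cup\{x\}$ in $G\star\langle x\rangle$. The \emph{complexity} of $w\neq1$ and the \emph{MIF growth} of $G$ are
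$$C_G(w)=\min\{|g|\mid w(g)\neq1\},\qquad \M_G(n)=\max\{C_G(w)\mid w\neq 1,\ |w|\leq n\}.$$
Let $\N=\{1,2,\ldots\}$. For nondecreasing functions on $\N$, write $f\preceq g$ if there is a $C\in\N$ with $f(n)\leq Cg(Cn)$ for all $n$, and call $f$ and $g$ \emph{equivalent}, written $f\approx g$, if $f\preceq g\preceq f$. Up to equivalence, $\M_G$ does not depend on $S$.

One always has $\M_G\succeq\log$ \cite[Theorem 1.9]{Br}. This bound is attained by acylindrically hyperbolic MIF groups \cite{BS} and by linear MIF groups \cite{AG}. In the other direction, Lodha \cite{Lo} recently constructed $2$-generated highly transitive MIF groups whose MIF growth eventually dominates any given function. This leaves open which functions occur. For the related lawlessness growth, Bradford and Willis \cite{BW} realized a large class of functions under regularity assumptions. We show that for MIF growth the logarithmic bound is the only restriction.

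\begin{thm}\label{thm:main}
For a nondecreasing function $f:\N\to\N$, the following are equivalent.
\begin{enumerate}
\item $f\succeq\log$.
\item $f\approx\M_G$ for a finitely generated MIF group $G$.
\item $f\approx\M_G$ for a $2$-generated highly transitive MIF group $G$.
\item $f\approx\M_G$ for a $2$-generated elementary amenable MIF group $G$.
\end{enumerate}
\end{thm}

This contains the theorem of \cite{Lo}. Indeed, given any $g:\N\to\N$, put $g^+(n)=n\max_{m\leq n^2}g(m)$. If $\M_G\succeq g^+$, then $\M_G(n)\geq g(n)$ for all large $n$.

For finitely presented groups there is a further restriction, which we also determine. Call $f:\N\to\N$ \emph{approximable} if there are a computable function $\Phi:\N^2\to\N$ and a $C\in\N$ such that, for each $n$, we have $\Phi(n,i)=f(n)$ for all large $i$, and $\Phi(n,i+1)<\Phi(n,i)$ for at most $C^n$ values of $i$. Computable functions are approximable. So are functions that can be computed from below, such as the busy beaver function.

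\begin{thm}\label{thm:fp}
Let $f:\N\to\N$ be nondecreasing.
\begin{enumerate}
\item There is a finitely presented MIF group $G$ with $\M_G\approx f$ if and only if $f\succeq\log$ and $f$ is equivalent to a nondecreasing approximable function.
\item There is such a $G$ with solvable word problem if and only if $f\succeq\log$ and $f$ is equivalent to a nondecreasing computable function.
\end{enumerate}
In both cases $G$ can be chosen to be highly transitive.
\end{thm}

For finitely presented simple groups we determine how fast the growth can be. The proof uses the solution of the Boone--Higman conjecture in the preprint \cite{OA}. Nothing else in this article depends on that preprint.

\begin{thm}\label{thm:simple}
A function $\N\to\N$ is eventually dominated by the MIF growth of a finitely presented simple MIF group if and only if it is bounded above by a computable function.
\end{thm}

We do not determine exactly which functions occur for finitely presented simple groups. We also do not know whether (3) and (4) of Theorem \ref{thm:main} can always be achieved by a single group.

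A finitely generated group $G$ is \emph{selfless} \cite{AGKP} if there are retractions $G\star\langle x\rangle\to G$, one for each $n$, which send the ball of radius $n$ injectively into the ball of some radius $r_n$, where $\liminf r_n^{1/n}=1$. This forces $\liminf\M_G(n)^{1/n}=1$ \cite[Remark 3.2]{BS}. Bradford and Sisto asked whether all finitely generated MIF groups are selfless, and Lodha's groups show that they are not. Applying Theorem \ref{thm:fp} to $2^n$ and to the busy beaver function gives the following.

\begin{cor}
There is a finitely presented MIF group with solvable word problem that is not selfless. There is also a finitely presented MIF group whose MIF growth eventually dominates every computable function.
\end{cor}

By Theorem \ref{thm:simple}, the first of these groups can even be chosen to be simple.

\section{The construction}\label{sec:construction}

Groups act on the right, and we write $a^b=b^{-1}ab$ and $[a,b]=a^{-1}a^b$. Logarithms are to base $2$. From now on $f:\N\to\N$ is nondecreasing and $f\succeq\log$. In particular, $f$ is unbounded.

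Let $A$ be a group with a fixed finite generating set, acting transitively on a set $X$ with base point $o$. For $v\in X$, let $d(v)$ be the least length of an $a\in A$ with $oa=v$. Let $K(X)$ be the free product of the groups $\langle y_v\mid y_v^3\rangle$ for $v\in X$, and define
$$W(A,X)=K(X)\rtimes A,\qquad y_v^a=y_{va}.$$
We generate this group by $y=y_o$ and the generators of $A$, so that $|y_v|\leq2d(v)+1$. If $L$ is the stabilizer of $o$, then
\begin{equation}\label{eq:amalgam}
W(A,X)=\langle A,y\mid y^3,\ [y,L]\rangle=A\star_L(L\times\langle y\rangle).
\end{equation}
Thus $W(A,X)$ is finitely presented if $A$ is finitely presented and $L$ is finitely generated.

Moving the generators of $A$ to the left, we can write an element of length $m$ as $a\kappa$, where $a\in A$ has length at most $m$ and $\kappa$ is a product of at most $m$ letters $y_v^{\pm1}$ with $d(v)\leq m$. We call this a \emph{collected form}. Moving them to the right gives an expression $\kappa a$ with the same bounds. In particular, $W(A,X)$ has solvable word problem if $A$ does and membership in $L$ is decidable.

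Our starting point is a quantitative form of the principle, due to Le Boudec and Matte Bon \cite{LM}, that elements fixing large parts of a tree give rise to mixed identities.

\begin{lemma}\label{lem:obs}
If $c\in A$ fixes every $v$ with $d(v)\leq r$, then $[c^g,y]=1$ for all $g\in W(A,X)$ with $|g|\leq r$.
\end{lemma}

\begin{proof}
Write $g=\kappa a$ as above. Then $c$ commutes with $\kappa$, so $c^g=c^a$. This element fixes $o$, because $d(oa^{-1})\leq r$, and so it commutes with $y$.
\end{proof}

We say that the action of $A$ on $X$ has \emph{depth} $f$ if there is a $C\in\N$ such that the following hold for all $n$.
\begin{enumerate}
\item[(D1)] Some nontrivial $c\in A$ with $|c|\leq Cn$ fixes every $v$ with $d(v)\leq f(n)$.
\item[(D2)] If $U\subseteq A$ consists of nontrivial elements of length at most $n$, and $Y\subseteq X$ is finite, then some $v\in X\setminus Y$ is moved by every element of $U$ and satisfies
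$$d(v)\leq C\big(f(Cn)+\log(1+\#U+\#Y)\big).$$
\end{enumerate}

\begin{prop}\label{prop:growth}
If the action has depth $f$, then $G=W(A,X)$ is MIF and highly transitive, and $\M_G\approx f$.
\end{prop}

\begin{proof}
Let $w\in G\star\langle x\rangle$ be nontrivial, with $|w|\leq n$. We look for a short non-solution, and we may assume that $w\notin G$. The normal form of $w$ is
$$w=c_0x^{m_1}c_1\cdots x^{m_l}c_l,\qquad \sum|c_j|+\sum|m_j|\leq n,$$
where $l\geq1$, all $m_j$ are nonzero, and $c_j\neq1$ for $0<j<l$. Write $c_j=a_j\kappa_j$ in collected form, and let $Y_j\subseteq X$ be the set of indices of the letters of $\kappa_j$. Put
\begin{equation}\label{eq:UY}
U=\{a_0,\ldots,a_l\}\setminus\{1\},\qquad Y=\bigcup_j\,(Y_j\cup Y_ja_j^{-1}).
\end{equation}
Then $\#U\leq n$ and $\#Y\leq2n$. With $b_j=a_{j+1}\cdots a_l$, we have for every $g\in K(X)$
\begin{equation}\label{eq:eval}
(a_0\cdots a_l)^{-1}w(g)=(\kappa_0g^{m_1})^{b_0}(\kappa_1g^{m_2})^{b_1}\cdots(\kappa_{l-1}g^{m_l})^{b_{l-1}}\kappa_l .
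\end{equation}
For $0<j<l$, the factor $\kappa_j$ and its two neighbours form the conjugate by $b_j$ of $(g^{m_j})^{a_j}\kappa_jg^{m_{j+1}}$.

Apply (D2) to find $u\notin Y$, and then $v\notin Y\cup\{u\}\cup uU\cup uU^{-1}$, both moved by every element of $U$. Let $g=y_uy_v$. None of $u,v,ua_j,va_j$ lies in $Y_j$. If $0<j<l$ and $\kappa_j=1$, then $a_j\in U$, so $\{u,v\}a_j$ is disjoint from $\{u,v\}$. Hence, once each $\kappa_j$ is reduced, the right side of \eqref{eq:eval} is a nonempty reduced word in the free product $K(X)$. Therefore $w(g)\neq1$. Since $|g|=O(f(Cn)+\log n)$ and $f\succeq\log$, the group $G$ is MIF and $\M_G\preceq f$.

For $c$ as in (D1), the word $[c^x,y]$ is nontrivial and has length at most $2Cn+6$. Its complexity exceeds $f(n)$ by Lemma \ref{lem:obs}. So $\M_G\succeq f$.

By (D2), the action of $A$ is faithful and $L\neq A$. So $L$ is core-free, and the amalgam \eqref{eq:amalgam} is nondegenerate. The action of $G$ on its Bass--Serre tree is therefore faithful, minimal and of general type. A countable group with such an action is highly transitive if and only if it is MIF, by \cite[Theorem B]{FLMS}.
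\end{proof}

It remains to build actions of depth $f$. Let $\Delta$ be a group with a finite generating set containing an element $t$. Let $P_0\geq P_1\geq\cdots$ be normal subgroups of $\Delta$ with $t^2\notin P_0$. Assume that there is a $C\in\N$ such that the following hold for all $n$.
\begin{enumerate}
\item[(P1)] $P_{f(n)}$ contains a nontrivial element of length at most $Cn$.
\item[(P2)] If $k>f(Cn)$, then $P_k$ contains no nontrivial element of length at most $n$.
\end{enumerate}
Let $\Gamma=\Delta\star\langle s\mid s^2\rangle$. Let $X$ be the set of sequences
$$(\delta_0,\ldots,\delta_k),\qquad k\geq0,\quad \delta_i\in\Delta/P_i,\quad \delta_i\neq1\text{ for }i<k,$$
with base point $o=(1)$. We call $k$ the \emph{level} of the sequence. The group $\Delta$ acts by right multiplication on the last entry. The involution $s$ fixes $o$, and it exchanges $(\delta_0,\ldots,\delta_k)$ with $(\delta_0,\ldots,\delta_k,1)$ whenever $\delta_k\neq1$. This defines a transitive action of $\Gamma$, and the level of a point $v$ is at most $d(v)$.

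\begin{lemma}\label{lem:descent}
Let $\gamma=\eta_0s\eta_1\cdots s\eta_p$, with $\eta_i\in\Delta$, be the normal form of a nontrivial element of length at most $n$. Put $k_0=f(Cn)+1$. If $\gamma$ fixes $v=(\delta_0,\ldots,\delta_k)$ and $k\geq k_0$, then $p>k-k_0$ and $\delta_{k-i}\eta_i=1$ for $0\leq i\leq k-k_0$.
\end{lemma}

\begin{proof}
By (P2), each nontrivial $\eta_i$ remains nontrivial in $\Delta/P_j$ for $j\geq k_0$. In particular $p\geq1$. Apply the letters of $\gamma$ to $v$ one at a time, and let $q$ be maximal such that the first $q$ occurrences of $s$ all lower the level. We must show that $q>k-k_0$. Suppose not. Then
$$v\eta_0s\cdots s\eta_q=(\delta_0,\ldots,\delta_{k-q-1},\delta_{k-q}\eta_q)$$
has level at least $k_0$. The next occurrence of $s$, if there is one, raises the level. So do all later ones, since $\eta_i\neq1$ for $0<i<p$. Thus $v\gamma$ has level $k+p-2q$, and its entry in position $k-q$ is $\delta_{k-q}\eta_q$. The equality $v\gamma=v$ forces $p=2q$, so $0<q<p$. But then $\delta_{k-q}\eta_q\neq\delta_{k-q}$, a contradiction.
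\end{proof}

\begin{prop}\label{prop:depth}
The action of $\Gamma$ on $X$ has depth $f$.
\end{prop}

\begin{proof}
The subgroup $P_k$ fixes every point of level at most $k$, so (P1) implies (D1). For (D2), let $k_0=f(Cn)+1$, and let $m\geq1$ be least with $2^m>\#U+\#Y$. Consider the $2^m$ distinct points
$$(\underbrace{t,\ldots,t}_{k_0},t^{\epsilon_1},\ldots,t^{\epsilon_m}),\qquad\epsilon_i=\pm1.$$
Each such point $v$ has $d(v)\leq2(k_0+m)$. By Lemma \ref{lem:descent}, each element of $U$ fixes at most one of them. So one of them lies outside $Y$ and is moved by every element of $U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, $(1)\Rightarrow(3)$]
Let $j(k)$ be the least $j\geq0$ with $f(2^j)\geq k$, and take
\begin{equation}\label{eq:cyclic}
\Delta=\langle t\rangle\cong\Z,\qquad P_k=\big\langle t^{2^{j(k)+2}}\big\rangle.
\end{equation}
Since $2^{j(f(n))}<2n$, condition (P1) holds with $C=8$. If $P_k$ contains a nontrivial element of length at most $n$, then $k\leq f(2^{j(k)})\leq f(n)$. This gives (P2). Propositions \ref{prop:growth} and \ref{prop:depth} now apply to $G=W(\Gamma,X)$. As $s$ fixes $o$, the elements $s$ and $y$ commute. Their orders are coprime, so $G=\langle t,sy\rangle$.
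\end{proof}

The implication $(2)\Rightarrow(1)$ is Bradford's bound, and each of (3) and (4) implies (2). The remaining implication $(1)\Rightarrow(4)$ is proved in Section \ref{sec:amenable}.

\section{The finitely presented construction}\label{sec:fp}

We begin with the necessity of the conditions in Theorem \ref{thm:fp}.

\begin{lemma}\label{lem:necessary}
If $G$ is a finitely presented MIF group, then $\M_G$ is approximable. If $G$ has solvable word problem, then $\M_G$ is computable.
\end{lemma}

\begin{proof}
Enumerate, in stages, the words that are trivial in $G\star\langle x\rangle$. For a word $w$, let $C_i(w)$ be the largest $r\leq i$ such that $w(g)$ has been enumerated by stage $i$ for every word $g$ over $S^{\pm1}$ of length less than $r$. This is nondecreasing in $i$, and it eventually equals $C_G(w)$ if $w\neq1$.

Let $\Phi(n,i)$ be the maximum of $1$ and the numbers $C_i(w)$, over the words $w$ of length at most $n$ that have not been enumerated by stage $i$. Then $\Phi(n,i)=\M_G(n)$ for large $i$. A decrease can occur only when a word of length at most $n$ is enumerated, and there are at most $(2\#S+3)^n$ such words.

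If the word problem is solvable, we can list the nontrivial $w$ of length at most $n$ and search for their shortest non-solutions.
\end{proof}

For the converse, we first make the construction of Section \ref{sec:construction} effective.

\begin{lemma}\label{lem:effective}
If $f$ is approximable, then $\Delta$ and $(P_k)$ can be chosen so that $\Gamma$ is recursively presented and the stabilizer $\Gamma_o$ of $o$ has a recursively enumerable generating set.
\end{lemma}

\begin{proof}
Let $T$ be the free group on $t,t'$. For a set $\cR$ of nonempty positive words in $t,t'$, put
$$\Delta(\cR)=\langle t,t',z\mid[z,z^u]\text{ for }u\in\cR\rangle.$$
The kernel of $\Delta(\cR)\to T$ is the right-angled Artin group on the generators $z^h$, $h\in T$, in which $z^h$ and $z^{h'}$ are adjacent when $h'h^{-1}\in\cR^{\pm1}$. So for a nonempty positive word $u$, we have $[z,z^u]=1$ if and only if $u\in\cR$. A word of length at most $n$ that is trivial in $T$ can be rewritten in the generators $z^h$ with $|h|\leq n$. Induced subgraphs define subgroups of right-angled Artin groups. Hence the triviality of such a word depends only on the elements of $\cR$ of length at most $2n$.

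Let $\Phi$ and $C$ witness that $f$ is approximable. For each $n$, computably choose distinct positive words $u_{n,j}$ of length $Cn$, for $0\leq j\leq C^n$. Let $J(n,i)$ be the number of decreases in the sequence $\Phi(n,1),\ldots,\Phi(n,i)$, and let $J(n)$ be its eventual value. Define
$$\cR_\infty=\{u_{n,j}\mid n\in\N,\ j<J(n)\},\qquad \cR_k=\cR_\infty\cup\{u_{n,J(n)}\mid f(n)\geq k\}.$$
The set $\cR_\infty$ is recursively enumerable. If $J(n,i)=J(n)$, then $\Phi(n,i)\leq f(n)$. It follows that
$$\cR_k=\cR_\infty\cup\{u_{n,J(n,i)}\mid n,i\in\N,\ \Phi(n,i)\geq k\},$$
so $\cR_k$ is recursively enumerable, uniformly in $k$.

Let $\Delta=\Delta(\cR_\infty)$, and let $P_k$ be the kernel of $\Delta\to\Delta(\cR_k)$. Clearly $t^2\notin P_0$. The element $[z,z^{u_{n,J(n)}}]$ witnesses (P1). If $k>f(2n)$, then all words in $\cR_k\setminus\cR_\infty$ have length greater than $2n$. This gives (P2).

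Finally, let $L\leq\Gamma$ be generated by $s$ and the subgroups $\gamma P_k\gamma^{-1}$, where $k\geq0$ and $\gamma$ is any word with at most $k$ occurrences of $s$. This generating set is recursively enumerable. Also $L\leq\Gamma_o$, because $o\gamma$ has level at most $k$. Conversely, the map
$$X\to L\backslash\Gamma,\qquad(\delta_0,\ldots,\delta_k)\mapsto L\tilde\delta_0s\tilde\delta_1\cdots s\tilde\delta_k$$
does not depend on the lifts $\tilde\delta_i\in\Delta$. It is equivariant and sends $o$ to $L$. Hence $\Gamma_o=L$.
\end{proof}

We use three embedding theorems. A finitely generated recursively presented group embeds in a finitely presented group (Higman \cite{Hi}). The embedding can be chosen to be undistorted (Ol'shanskii \cite{Ol}). If the given group has solvable word problem, then it embeds in a finitely presented group with solvable word problem (Clapham \cite{Cl}).

The difficulty is that an arbitrary embedding need not preserve (D1). To get around this we use, as in Higman's proof, the fact that the graph of a homomorphism is finitely generated whenever its domain is.

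\begin{prop}\label{prop:transfer}
Let $\Gamma$ be a finitely generated recursively presented group with a transitive action of depth $f$ on $X$. Suppose that $\Gamma_o$ has a recursively enumerable generating set. Then some finitely presented group $A$ has a transitive action of depth $f$ with finitely generated stabilizers.
\end{prop}

\begin{proof}
Embed $\Gamma$ without distortion in a finitely presented group $H$, whose generating set we take to include that of $\Gamma$. Let $F$ be the free group on the generators of $\Gamma$, with natural map $g\mapsto\bar g$ onto $\Gamma$. The group $H\times F$ acts on the set $H$ by $p\cdot(h,g)=\bar g^{-1}ph$. The stabilizer of the base point $1$ is isomorphic to $F$, so
$$\Lambda=W(H\times F,H)$$
is finitely presented. We have $\Lambda=N\rtimes F$, where $N=K(H)\rtimes H$ is generated by $H$ and $y_1$.

The group $G_0=W(H,\Gamma_o\backslash H)$ is recursively presented by \eqref{eq:amalgam}. Embed it in a finitely presented group $E_0$, and put $E=E_0\star F_2$, with $F_2$ free of rank two. Let $\pi:N\to G_0\leq E$ be the homomorphism that is the identity on $H$ and sends $y_p$ to $y_{\Gamma_op}$. For $g\in F$, put $\pi_g(\nu)=\pi(g\nu g^{-1})$. Then $\pi_g$ is the identity on $H$, and
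$$\pi_g(y_p)=y_{\Gamma_o\bar gp}.$$
Now define
$$A=\Lambda\times E,\qquad L=\{(\nu,\pi(\nu))\mid\nu\in N\},\qquad X'=L\backslash A.$$
The group $A$ is finitely presented, and $L$ is finitely generated. Each coset of $L$ has a unique representative $(g,e)\in F\times E$. In these coordinates the action is
\begin{equation}\label{eq:action}
(g,e)\cdot(\nu g',e')=\big(gg',\ \pi_g(\nu)^{-1}ee'\big)\qquad(\nu\in N,\ g'\in F,\ e'\in E),
\end{equation}
and $|g|\leq d(g,e)\leq|g|+|e|$.

We check (D1). Let $c\in\Gamma$ be given by (D1) for $X$, and put $\nu=y_1^{-1}y_c$. This element is nontrivial, and its length is at most $2|c|+2$. If $|g|\leq f(n)$, then $c$ fixes $o\bar g$, so $\pi_g(\nu)=1$. Hence $(\nu,1)$ fixes every point $(g,e)$ with $d(g,e)\leq f(n)$.

We check (D2). Let $U\subseteq A$ and $Y\subseteq X'$ be as in that condition. By \eqref{eq:action}, an element with nontrivial image in $F$ moves every point. So we may assume that all elements of $U$ have the form $(\nu,e')$ with $\nu\in N$. Reducing a collected form, we write each such $\nu$ as
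$$\nu=h\,y_{p_1}^{\pm1}\cdots y_{p_l}^{\pm1},\qquad h\in H,\quad l\leq n,\quad |p_i|\leq n,\quad p_i\neq p_{i+1}.$$
Let $U'$ be the set of those elements $p_ip_{i+1}^{-1}$ that lie in $\Gamma$, taken over all of $U$. It has at most $n\#U$ elements. They have length $O(n)$ in $\Gamma$, since $\Gamma$ is undistorted. By (D2) for $X$, and since $f\succeq\log$, there is a $g\in F$ such that $o\bar g$ is moved by every element of $U'$ and
$$|g|\leq C'\big(f(C'n)+\log(1+\#U)\big),$$
where $C'$ does not depend on $n$ or $U$.

The equality $\Gamma_o\bar gp_i=\Gamma_o\bar gp_{i+1}$ would mean that $p_ip_{i+1}^{-1}$ lies in $\Gamma$ and fixes $o\bar g$. So it never holds, and $\pi_g$ sends each of our reduced words to a reduced word. Thus $\pi_g(\nu)\neq1$ whenever $(\nu,e')\in U$ and $\nu\neq1$.

By \eqref{eq:action}, the element $(\nu,e')\in U$ fixes $(g,e)$ if and only if $e'=\pi_g(\nu)^e$. If $\nu=1$, this is impossible. If $\nu\neq1$, then $\pi_g(\nu)$ is a nontrivial element of $E_0$, so the equation has at most one solution $e\in F_2$. Hence some $e\in F_2$ of length at most $1+\log(1+\#U+\#Y)$ gives a point $(g,e)\notin Y$ that is moved by every element of $U$.
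\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fp}]
The conditions are necessary by Lemma \ref{lem:necessary} and Bradford's bound. Suppose that $f$ is approximable. Lemma \ref{lem:effective} and Propositions \ref{prop:depth} and \ref{prop:transfer} provide an action of $A$ on $X'$ of depth $f$ such that $G=W(A,X')$ is finitely presented. Proposition \ref{prop:growth} completes the proof of (1).

If $f$ is computable, use \eqref{eq:cyclic} instead. Then $\Gamma=\Z\star\Z/2\Z$ acts computably on $X$, and we may take $H=\Gamma$. The groups $\Lambda$ and $G_0$ have solvable word problem, and by Clapham's theorem we may assume that $E_0$ does too. So $A$ has solvable word problem and membership in $L$ is decidable. Hence $G$ has solvable word problem.
\end{proof}

\section{The amenable construction}\label{sec:amenable}

We now prove the implication $(1)\Rightarrow(4)$ of Theorem \ref{thm:main}. We impose nilpotency on the factor $K(X)$ at every scale. This idea comes from the groups of Ol'shanskii, Osin and Sapir \cite[Section 3.5]{OOS}, which Jacobson used in \cite{Ja}. In order to get matching upper and lower bounds, we impose it in a monomial algebra, using a Magnus-type representation.

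In this section $X=\Z[1/2]$ and $o=0$. Let $Q$ be the group generated by the affine maps $vs=-v$ and $vt=2v+1$. It is metabelian, and each nontrivial element fixes at most one point. It is transitive on $X$, since it contains the translation $t^{-1}sts:v\mapsto v-2$ and its conjugates by powers of $t$.

For $u\neq v$ in $X$, let $\rho(u,v)$ be the positive odd integer $q$ such that $u-v=\pm2^jq$ for some $j\in\Z$. Put $\rho(v,v)=0$. The function $\rho$ is symmetric and $Q$-invariant. Let $I_h$ be the set of the $2^h$ odd integers of absolute value less than $2^h$, for $h\in\N$.

\begin{lemma}\label{lem:count}
The following hold.
\begin{enumerate}
\item If $d(u),d(v)\leq r$, then $\rho(u,v)<2^{2r+1}$.
\item Every $v\in I_h$ satisfies $d(v)\leq3h$.
\item If $z\in X$ and $M\in\N$ is even, then at most $M(h+2)$ points $v\in I_h$ satisfy $\rho(v,z)<M$.
\end{enumerate}
\end{lemma}

\begin{proof}
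By induction, a point $v$ with $d(v)\leq r$ lies in $2^{-r}\Z$ and has absolute value at most $2^r-1$. This gives (1). Each point of $I_h$ is reached from $0$ by $h$ applications of the maps $v\mapsto2v\pm1$, which are $t$ and $sts$. This gives (2).

In (3), either $v=z$, or $v=z+2^jq$ for one of the $M$ odd integers $q$ with $-M<q<M$. Fix $q$, and suppose that $j'<j$ both give points of $I_h$. Then $(2^j-2^{j'})q$ is an even integer of absolute value less than $2^{h+1}$, so $1\leq j'<j\leq h+1$. Thus each $q$ contributes at most $h+1$ points.
\end{proof}

Consider the free associative algebra over $\mathbb F_3$ on variables $\xi_v$, $v\in X$. Call a monomial \emph{admissible} if it satisfies the following two conditions.
\begin{enumerate}
\item[(i)] Adjacent letters are distinct.
\item[(ii)] For every $\ell\geq3$, each subword of length $\ell$ contains two adjacent letters $\xi_u\xi_v$ with $\rho(u,v)\geq2^{f(\ell)}$.
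\end{enumerate}
Subwords of admissible monomials are admissible, so the other monomials span an ideal. Let $R$ be the quotient algebra. It has the admissible monomials as a basis, and $Q$ acts on it by permuting the variables.

The element $y_v=1+\xi_v$ of $R$ has order $3$, with inverse $1-\xi_v$. Let $K\leq R^\times$ be generated by these elements, and define
$$G=K\rtimes Q.$$
We use the generators $s,t$ and $y=y_o$. As before, $G=\langle t,sy\rangle$. Collected forms and the identity \eqref{eq:eval} remain valid in $G$.

\begin{lemma}\label{lem:amenlower}
The group $G$ is elementary amenable. If $\ell\geq3$ is a power of $3$ and $2|g|+1\leq f(\ell)$, then $[g,y]^\ell=1$.
\end{lemma}

\begin{proof}
Let $Y\subseteq X$ be finite, and let $J$ be the span in $R$ of the nonempty monomials in the variables indexed by $Y$. If $\ell\geq3$ and $\rho<2^{f(\ell)}$ on $Y\times Y$, then $J^\ell=0$. Since $f$ is unbounded, there is always such an $\ell$, so $1+J$ is a finite group. Hence $K$ is locally finite and $G$ is elementary amenable.

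For the second claim, let $Y=\{v\mid d(v)\leq|g|\}$. Then $J^\ell=0$ by Lemma \ref{lem:count}(1). A collected form of $g$ shows that $[g,y]=1+\eta$ with $\eta\in J$. In characteristic $3$ we have $(1+\eta)^\ell=1+\eta^\ell=1$.
\end{proof}

\begin{prop}
The group $G$ is MIF, and $\M_G\approx f$.
\end{prop}

\begin{proof}
Let $w\notin G$ have length at most $n$. Define $m_j,a_j,\kappa_j,Y_j$ as in the proof of Proposition \ref{prop:growth}, and $U,Y$ by \eqref{eq:UY}. Put $M=2^{f(2n)}$, and call two points \emph{far} if their $\rho$-value is at least $M$.

We choose $u\in I_h$ that is far from all points of $Y$ and is moved by every element of $U$. We then choose $v\in I_h$ with the same properties, which is also far from $u$ and lies outside $uU\cup uU^{-1}$. By Lemma \ref{lem:count}(3), each choice has to avoid at most
$$(2n+1)M(h+2)+3n\leq6nM(h+2)$$
points. This is less than $2^h$ for $h=2\lceil\log(12nM)\rceil$. Thus $g=y_uy_v$ can be chosen with $|g|\leq12h+2=O(f(2n)+\log n)$.

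Expand $\kappa_j$ in the basis of $R$, and let $\mu_j$ be a longest monomial that occurs. Its letters are indexed by $Y_j$, and its length is at most $|c_j|$. It is empty only if $\kappa_j=1$. Expand $g^{m_j}$ by multiplying out its factors. Its unique longest monomial is $(\xi_u\xi_v)^{m_j}$ or $(\xi_v\xi_u)^{-m_j}$, according to the sign of $m_j$.

Let $\mu$ be the concatenation of the translates of these monomials prescribed by \eqref{eq:eval}. We call the parts of $\mu$ that come from powers of $g$ its \emph{blocks}. The monomial $\mu$ is nonempty and has length at most $2n$. Each of its parts has maximal length in the corresponding factor. So $\mu$ arises in exactly one way when we multiply out the right side of \eqref{eq:eval} in the free algebra, and its coefficient is nonzero.

We claim that $\mu$ is admissible. Adjacent letters within a block are far. So are the two letters at a junction of a block with a nonempty translate of some $\mu_j$. Two blocks meet only when $\kappa_j=1$. In that case $a_j\in U$, so the letters at the junction are distinct. This proves (i).

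For (ii), recall that each block has length at least $2$. Hence a subword of length $\ell\geq3$ either lies in a translate of one of the admissible monomials $\mu_j$, or contains two adjacent letters that are far. Since $\ell\leq2n$, we have $M\geq2^{f(\ell)}$, and the claim follows. Therefore $w(g)\neq1$. So $G$ is MIF and $\M_G\preceq f$.

Finally, given $n$, let $\ell$ be the power of $3$ with $n<\ell\leq3n$. By Lemma \ref{lem:amenlower}, the nontrivial word $[x,y]^\ell$ has complexity at least $f(\ell)/2$. Hence $\M_G(12n)\geq f(n)/2$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{The simple construction}

Finitely presented simple groups have solvable word problem. So the condition in Theorem \ref{thm:simple} is necessary, by Lemma \ref{lem:necessary}. For the converse, the remark after Theorem \ref{thm:main} shows that it suffices to find, for each computable $f$, a finitely presented simple MIF group $G$ with $\M_G\succeq f$.

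Take $\Gamma$ and $X$ as defined by \eqref{eq:cyclic}, and use the notation of Proposition \ref{prop:transfer} with $H=\Gamma$. The group $N\cong\Gamma\star\Z/3\Z$ is finitely presented, and $G_0=W(\Gamma,X)$ has solvable word problem. Let $\phi$ be the automorphism of $N$ that fixes $\Gamma$ and sends $y_p$ to $y_{tsp}$. For $k\geq0$, put $\psi_k=\pi\circ\phi^k$, so that $\psi_k(y_p)=y_{o(ts)^kp}$. The point $o(ts)^k$ has level $k$. This has two consequences.
\begin{enumerate}
\item[(a)] If $\nu\neq1$, then $\psi_k(\nu)\neq1$ for all large $k$. Indeed, by Lemma \ref{lem:descent}, each nontrivial element of $\Gamma$ moves all points of sufficiently high level. So $\psi_k$ keeps a given reduced word reduced once $k$ is large.
\item[(b)] There is a nontrivial $\nu_n\in N$ of length $O(n)$ such that $\psi_k(\nu_n)=1$ for all $k\leq f(n)$. Indeed, take $\nu_n=y_1^{-1}y_c$, with $c$ as in (P1).
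\end{enumerate}

By \cite[Section 1]{OA}, every finitely generated group with solvable word problem embeds in a finitely presented group that acts faithfully and $2$-transitively on a countably infinite set, with finitely generated point stabilizers. Let $E\geq G_0$ now denote such a group, acting on a set $\Omega$.

Let $Z=\{0,1,2,\ldots\}\times\{1,2,3\}$. Let $\cH$ be the Houghton group of all permutations of $Z$ that are eventually a translation on each of the three rays. It is finitely presented \cite{Bro} and $2$-transitive, and its point stabilizers are isomorphic to $\cH$. A restricted permutational wreath product of finitely presented groups is finitely presented if the action has finitely generated stabilizers and finitely many orbits of pairs \cite{Co}. So $B\rtimes\cH$ is finitely presented, where $B=\bigoplus_{z\in Z}E_z$ is a direct sum of copies of $E$. This group acts faithfully on $\Sigma=\Omega\times Z$.

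Let $\nu\in N$ act on $\Omega\times\{(k,1)\}$ by $\psi_k(\nu)$, and trivially on the other fibres. Define $A$ to be the permutation group of $\Sigma$ generated by $B$, $\cH$ and $N$. The next lemma is in the spirit of the finite germ extensions of \cite{BHM}.

\begin{lemma}\label{lem:typeA}
The group $A$ is finitely presented. It acts transitively on $\Sigma$, with finitely generated stabilizers and finitely many orbits of pairs.
\end{lemma}

\begin{proof}
The subgroup $B$ is normal in $A$. If $h\in\cH$ eventually translates the first ray by $m$, then
\begin{equation}\label{eq:germ}
\nu^h=\phi^{-m}(\nu)\,\beta_{h,\nu}\qquad\text{for some }\beta_{h,\nu}\in B.
\end{equation}
Together with (a), this shows that $A/B\cong N\rtimes\cH$.

Let $z_0=(0,2)$. Form a finitely presented quotient $\tilde A$ of $(B\rtimes\cH)\star N$ by imposing $[N,E_{z_0}]=1$ and the relations \eqref{eq:germ}, for $h$ and $\nu$ in finite symmetric generating sets. The natural surjection $\tilde A\to A$ is injective on $B$. The subgroup $\langle B,N\rangle$ of $\tilde A$ is normalized by $\cH$, and it normalizes $E_{z_0}$. Hence it normalizes every $E_z$, so $B$ is normal in $\tilde A$. The relations then show that $\tilde A/B\cong N\rtimes\cH$. Therefore $\tilde A\cong A$.

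Every element of $A$ lies in $BN\cH$. So the stabilizer of $(\omega,z_0)$ is generated by $N$, the stabilizer of $z_0$ in $\cH$, the stabilizer of $\omega$ in $E_{z_0}$, and one group $E_z$ with $z\neq z_0$. All four are finitely generated. Finally, $B\rtimes\cH$ is already transitive and has two orbits of pairs of distinct points.
\end{proof}

Let $G$ be the twisted Brin--Thompson group of this action \cite{BZ}. It is a group of homeomorphisms of $(\{0,1\}^\N)^\Sigma$, and it contains $A$, which acts by permuting coordinates. A \emph{brick} is a subset given by prescribing finite prefixes in finitely many coordinates. Each element of $G$ is defined on a finite partition into bricks. On each brick it deletes the prescribed prefixes, permutes the coordinates by an element of $A$, and inserts new prefixes in finitely many coordinates.

The group $G$ is simple \cite{BZ} and MIF \cite[Introduction]{BFFHZ}. By a theorem of Zaremsky \cite{Za}, the properties in Lemma \ref{lem:typeA} imply that it is finitely presented. The following proposition therefore completes the proof of Theorem \ref{thm:simple}.

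\begin{prop}
We have $\M_G\succeq f$.
\end{prop}

\begin{proof}
Let $\Sigma_r=\Omega\times\{(k,i)\in Z\mid k\leq r\}$. Let $\cK_r$ be the subgroup of $G$ consisting of the elements that leave every coordinate in $\Sigma_r$ unchanged. Each element of $A$ changes the parameter $k$ by a bounded amount, and each element of $G$ involves only finitely many bricks. So there is a $D\in\N$ with the following property. If $g$ is a generator of $G$ or the inverse of one, and $r\geq D$, then the $\Sigma_{r-D}$-coordinates of a point $\zeta g$ are determined by the $\Sigma_r$-coordinates of $\zeta$. It follows that $\cK_r^g\leq\cK_{r-D}$.

By (b), we have $\nu_n\in\cK_{f(n)}$. Hence $\nu_n^g\in\cK_0$ whenever $|g|\leq f(n)/D$. Fix a coordinate in $\Sigma_0$. Choose nontrivial $b_0,b_1\in G$ supported on the two bricks where this coordinate begins with $0$ and with $1$, respectively. Elements of $\cK_0$ preserve both bricks. Therefore the word
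$$w(x)=\big[\,b_0^{\,x^{-1}\nu_nx},\ b_1\big]$$
vanishes on the ball of radius $f(n)/D$. It is nontrivial in $G\star\langle x\rangle$, since $\nu_n\neq1$ in $G$ by (a), and it has length $O(n)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGKP} T. Amrutam, D. Gao, S. Kunnawalkam Elayavalli and G. Patchell, \emph{Strict comparison in reduced group $C^*$-algebras}, Invent. Math. 242 (2025), 639--657.

\bibitem{An} V. S. Anashin, \emph{Mixed identities in groups}, Mat. Zametki 24 (1978).

\bibitem{AG} N. Avni and T. Gelander, \emph{Mixed identities in linear groups -- effective version}, arXiv:2510.03492.

\bibitem{BFFHZ} J. Belk, F. Fournier-Facio, J. Hyde and M. C. B. Zaremsky, \emph{Boone--Higman embeddings of $\mathrm{Aut}(F_n)$ and mapping class groups of punctured surfaces}, arXiv:2503.21882.

\bibitem{BHM} J. Belk, J. Hyde and F. Matucci, \emph{Finite germ extensions}, preprint, 2024.

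\bibitem{BZ} J. Belk and M. C. B. Zaremsky, \emph{Twisted Brin--Thompson groups}, Geom. Topol. 26 (2022), 1189--1223.

\bibitem{Br} H. Bradford, \emph{Quantifying lawlessness in finitely generated groups}, J. Group Theory 27 (2024), 31--59.

\bibitem{BS} H. Bradford and A. Sisto, \emph{Non-solutions to mixed equations in acylindrically hyperbolic groups coming from random walks}, arXiv:2504.15456.

\bibitem{BW} H. Bradford and J. Willis, \emph{Groups of arbitrary lawlessness growth}, arXiv:2503.23582.

\bibitem{Bro} K. S. Brown, \emph{Finiteness properties of groups}, J. Pure Appl. Algebra 44 (1987), 45--75.

\bibitem{Cl} C. R. J. Clapham, \emph{An embedding theorem for finitely generated groups}, Proc. London Math. Soc. (3) 17 (1967), 419--430.

\bibitem{Co} Y. de Cornulier, \emph{Finitely presented wreath products and double coset decompositions}, Geom. Dedicata 122 (2006), 89--108.

\bibitem{FLMS} P. Fima, F. Le Ma\^itre, S. Moon and Y. Stalder, \emph{A characterization of high transitivity for groups acting on trees}, Discrete Anal. (2022), Paper No. 8.

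\bibitem{Hi} G. Higman, \emph{Subgroups of finitely presented groups}, Proc. Roy. Soc. Ser. A 262 (1961), 455--475.

\bibitem{HO} M. Hull and D. Osin, \emph{Transitivity degrees of countable groups and acylindrical hyperbolicity}, Israel J. Math. 216 (2016), 307--353.

\bibitem{HL} J. Hyde and Y. Lodha, \emph{Embeddings into highly transitive and mixed identity free groups}, arXiv:2509.09788.

\bibitem{Ja} B. Jacobson, \emph{A mixed identity-free elementary amenable group}, Comm. Algebra 49 (2021), 235--241.

\bibitem{LM} A. Le Boudec and N. Matte Bon, \emph{Triple transitivity and non-free actions in dimension one}, J. London Math. Soc. 105 (2022), 884--908.

\bibitem{Lo} Y. Lodha, \emph{Finitely generated groups with arbitrarily fast MIF growth}, arXiv:2611.21886.

\bibitem{Ol} A. Yu. Ol'shanskii, \emph{On subgroup distortion in finitely presented groups}, Sb. Math. 188 (1997), 1617--1664.

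\bibitem{OOS} A. Yu. Ol'shanskii, D. V. Osin and M. V. Sapir, \emph{Lacunary hyperbolic groups}, Geom. Topol. 13 (2009), 2051--2140.

\bibitem{OA} OpenAI, \emph{Finite algebraic envelopes and the Boone--Higman conjecture}, preprint, September 2026, \url{https://github.com/openai/math}.

\bibitem{Za} M. C. B. Zaremsky, \emph{Finite presentability of twisted Brin--Thompson groups}, arXiv:2405.18354.

\end{thebibliography}

\end{document}
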